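\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large {\bf Diffeomorphic Threefolds of Kodaira Dimensions\\ Zero and Three}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{130mm}
\vskip 0.5cm
\begin{center}{\bf Abstract}\end{center}

We construct two diffeomorphic simply connected projective threefolds with $b_2=2$, one of Kodaira dimension zero and the other of general type. Such pairs therefore exist in every dimension at least three, whereas they do not exist for curves or surfaces. In dimension three and in all even dimensions at least four, we also find a Calabi--Yau manifold which is stably diffeomorphic to a manifold with ample canonical bundle.

\vskip 0.5cm
{\bf 2020 AMS Classification:} Primary 14J30, Secondary 14J32, 57R55.
\vskip 0.5cm
\end{minipage}
\end{center}

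\section{Introduction}

How much of the classification of projective manifolds can be read off from the underlying smooth manifold? For curves the genus determines the Kodaira dimension. For surfaces, Friedman and Qin \cite{FQ} proved Van de Ven's conjecture that the Kodaira dimension is a diffeomorphism invariant. This fails in higher dimensions. Homeomorphic simply connected surfaces are $h$-cobordant, so they become diffeomorphic after taking products. Ruan \cite{Ru} applied this observation to symplectic structures. Catanese and LeBrun \cite{CL} used it to find Fano manifolds diffeomorphic to manifolds of general type.

For threefolds, R\u{a}sdeaconu \cite{Ra} realized every pair of distinct Kodaira dimensions on a single smooth manifold, with the exception of $(-\infty,0)$ and $(0,3)$. Products with a curve cannot give the second pair, because the curve would need genus one on one side and genus at least two on the other. To our knowledge the following question has remained open.

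{\bf Problem:} Can a K\"ahler threefold of Kodaira dimension zero be diffeomorphic to a threefold of general type?

This is a case of the problem of describing all projective structures on a given manifold, see \cite[Problem 1.2]{OP}. There are rigidity results nearby. For instance, Oguiso and Peternell \cite[Theorem 1.10]{OP} show that no fourfold of general type is orientedly homeomorphic to the Hilbert square of a K3 surface.

We work over ${\bf C}$ and use the following terms.

{\bf Definition:} A {\bf Calabi--Yau manifold} is a simply connected projective manifold $X$ with trivial canonical bundle and $H^i(X,{\cal O}_X)=0$ for $0<i<\dim X$. Two closed manifolds $M,M'$ of real dimension $2n$ are {\bf stably diffeomorphic} if $M\,\#\,a(S^n\times S^n)$ is diffeomorphic to $M'\,\#\,b(S^n\times S^n)$ for some $a,b\geq 0$.

Our main result answers the Problem affirmatively.

{\bf Theorem:} There is a closed simply connected smooth $6$-manifold with $b_2=2$ and $b_3=674$ which carries a projective structure of Kodaira dimension zero and a projective structure of general type. For every $n\geq 3$ there are diffeomorphic simply connected projective $n$-folds of Kodaira dimensions $0$ and $n$.

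The proof has two steps. The weighted complete intersections
$$
X_{10}\subset {\bf P}(1,1,1,2,5),\qquad Y_{6,6,6}\subset {\bf P}(1,2,2,2,3,3,3)
$$
have trivial and ample canonical bundle respectively. We first show that their smooth invariants agree except for the middle Betti number. We then correct the middle cohomology by blowing up one curve on each side. Comparing complete intersections through their smooth invariants goes back to Libgober and Wood \cite{LW}, and blowing up curves is a standard way of changing these invariants, see \cite{OV}.

The Theorem has two limitations. R\u{a}sdeaconu's pairs have equal Chern numbers, and ours do not. Our threefolds are also not minimal. We do not decide whether a Calabi--Yau manifold itself can be diffeomorphic to a manifold with ample canonical bundle. For that question we prove only the stable statement, in dimension three and in all even dimensions at least four.

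Section 2 describes the smooth invariants of a threefold and of its blow-ups. In section 3 we prove the Theorem, see Theorem 3.3 and Corollary 3.4. Section 4, which is independent of section 3, treats stable diffeomorphism in even dimensions, see Theorem 4.5.

\section{Invariants of six-manifolds}

Let $M$ be a closed, oriented, simply connected smooth $6$-manifold with torsion-free homology. The group $H^2(M,{\bf Z})$ carries the trilinear form $(\alpha,\beta,\gamma)\mapsto\alpha\beta\gamma$ and the linear form $\alpha\mapsto p_1(M)\alpha$. The Stiefel--Whitney class $w_2(M)$ is an element of $H^2(M,{\bf Z})\otimes{\bf Z}/2$.

{\bf Definition 2.1:} A {\bf matching} between two such manifolds $M,M'$ is an isomorphism $\varphi:H^2(M,{\bf Z})\to H^2(M',{\bf Z})$ which preserves the trilinear form, the linear form and $w_2$.

We use the classification of Wall and Jupp \cite{W3,J}, see also \cite{OV}.

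{\bf Proposition 2.2:} If there is a matching between $M$ and $M'$ and $b_3(M)=b_3(M')$, then $M$ and $M'$ are orientation-preservingly diffeomorphic.

For a complex threefold we have $p_1=c_1^2-2c_2$ and $w_2\equiv c_1 \bmod 2$. A matching need not preserve $c_1$. The next proposition uses the difference of the canonical classes to change the difference of the third Betti numbers.

{\bf Proposition 2.3:} Let $X,Y$ be simply connected smooth projective threefolds with torsion-free homology, and let $\varphi$ be a matching between them. Let $C\subset X$ and $D\subset Y$ be smooth connected curves such that
$$
\alpha\cdot C=\varphi(\alpha)\cdot D\quad\mbox{for all }\alpha\in H^2(X,{\bf Z}),\qquad \deg N_{C/X}=\deg N_{D/Y}.
$$
Then there is a matching between the blow-ups $\tilde X={\rm Bl}_CX$ and $\tilde Y={\rm Bl}_DY$, and
\begin{equation}
b_3(\tilde Y)-b_3(\tilde X)=b_3(Y)-b_3(X)+K_Y\cdot D-K_X\cdot C .
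\end{equation}

{\bf Proof:} Let $\pi:\tilde X\to X$ be the blow-up and $E$ its exceptional divisor. Then $\tilde X$ is simply connected, and
$$
H^k(\tilde X,{\bf Z})\cong H^k(X,{\bf Z})\oplus H^{k-2}(C,{\bf Z})
$$
is torsion-free. In particular $H^2(\tilde X,{\bf Z})=H^2(X,{\bf Z})\oplus{\bf Z}E$. The trilinear form is unchanged on the first summand. For $\alpha,\beta\in H^2(X,{\bf Z})$ we have
\begin{equation}
\alpha\beta E=0,\qquad \alpha E^2=-\alpha\cdot C,\qquad E^3=-\deg N_{C/X}.
\end{equation}
By \cite[Chapter 4, \S6]{GH},
$$
c_1(\tilde X)=\pi^*c_1(X)-E,\qquad c_2(\tilde X)=\pi^*(c_2(X)+[C])-\pi^*c_1(X)\,E .
$$
Hence $p_1(\tilde X)=\pi^*p_1(X)+E^2-2\pi^*[C]$, and
\begin{equation}
p_1(\tilde X)\alpha=p_1(X)\alpha-3\alpha\cdot C,\qquad p_1(\tilde X)E=-\deg N_{C/X}.
\end{equation}
Also $w_2(\tilde X)=\pi^*w_2(X)+E$. The same formulas hold for $\tilde Y$ and its exceptional divisor $F$. So $\varphi$, extended by $E\mapsto F$, is a matching.

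Finally, the adjunction formula gives
$$
b_3(\tilde X)=b_3(X)+2g(C)=b_3(X)+2+K_X\cdot C+\deg N_{C/X}.
$$
Subtracting this from the corresponding equality for $\tilde Y$ gives (1). \hfill$\Box$

\section{Diffeomorphism of threefolds}

We begin with the facts that we need about weighted complete intersections. They are standard, and diagonal equations make them easy to check.

Fix positive integers $d,r$ and positive divisors $a_0,\dots,a_N$ of $d$. Put $n=N-r$ and assume that $n\geq2$. Assume also that
\begin{equation}
\mbox{any $r+1$ of the weights $a_j$ have greatest common divisor $1$.}
\end{equation}
Choose an $r\times(N+1)$ matrix $(m_{ij})$ all of whose $r\times r$ minors are nonzero, for example a Vandermonde matrix. Let $A\subset{\bf C}^{N+1}$ be defined by
$$
\sum_{j=0}^N m_{ij}\,t_j^{d/a_j}=0,\qquad i=1,\dots,r.
$$
The group ${\bf C}^*$ acts on $A$ with weights $a_j$. Set $V=(A\setminus0)/{\bf C}^*$.

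{\bf Lemma 3.1:} Every point of $V$ has at least $r+1$ nonzero coordinates. The variety $V$ is a simply connected projective manifold of dimension $n$. It carries an ample line bundle $H$ such that $t_j$ is a section of $a_jH$, and
\begin{equation}
H^n=\frac{d^r}{\prod a_j},\qquad K_V=\Big(rd-\sum a_j\Big)H,\qquad c(V)=\frac{\prod(1+a_jH)}{(1+dH)^r}.
\end{equation}
If $n=3$, then $H^2(V,{\bf Z})={\bf Z}H$ and the homology of $V$ is torsion-free.

{\bf Proof:} Any $r$ columns of $(m_{ij})$ are independent, which gives the first assertion. If $t_j\neq0$, the $j$-th column of the Jacobian matrix is a nonzero multiple of the $j$-th column of $(m_{ij})$. So the Jacobian has rank $r$ on $A\setminus0$. By (4) the action on $A\setminus 0$ is free. Thus $V$ is a smooth closed subvariety of a weighted projective space, and $A\setminus0\to V$ is a principal ${\bf C}^*$-bundle. Let $H$ be the associated line bundle whose sections are the functions of weight one.

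The sections $t_j^{d/a_j}$ of $dH$ define a finite map from $V$ onto a linear subspace ${\bf P}^n\subset{\bf P}^N$, so $H$ is ample. On the affine cones this map has degree $\prod(d/a_j)$, and on each orbit it has degree $d$. Hence $(dH)^n=d^{-1}\prod(d/a_j)$, which is the first formula in (5). The tangent bundle of $A\setminus0$ descends to a bundle ${\cal T}$ on $V$, with exact sequences
$$
0\to{\cal O}\to{\cal T}\to T_V\to0,\qquad 0\to{\cal T}\to\bigoplus_j{\cal O}(a_jH)\to{\cal O}(dH)^{\oplus r}\to0 .
$$
These give the other two formulas.

The space $A\setminus0$ retracts onto the link of an isolated complete intersection singularity of dimension $n+1$. By Hamm's theorem \cite{Ha}, such a link is $(n-1)$-connected. So $V$ is simply connected. If $n=3$, the classifying map $V\to{\bf P}^\infty$ of $H$ is an isomorphism on $\pi_2$. Then $H_2(V,{\bf Z})={\bf Z}$, and $H$ generates $H^2(V,{\bf Z})$. Poincar\'e duality and the universal coefficient theorem show that there is no torsion. \hfill$\Box$

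We apply the lemma to the following data, both of which satisfy (4):
$$
\begin{array}{c|c|c|c|c}
 & d & r & \mbox{weights} & \mbox{coordinates}\\ \hline
X & 10 & 1 & 1,1,1,2,5 & x_1,x_2,x_3,z,y\\
Y & 6 & 3 & 1,2,2,2,3,3,3 & x,z_1,z_2,z_3,y_1,y_2,y_3
\end{array}
$$
We write $H$ for the ample generator on either threefold.

{\bf Theorem 3.2:} The threefold $X$ is Calabi--Yau and $K_Y$ is ample. The map $H\mapsto H$ is a matching between them, and $X$ is diffeomorphic to $Y\,\#\,19(S^3\times S^3)$.

{\bf Proof:} By (5), $H^3=1$ on both threefolds, $K_X=0$ and $K_Y=2H$. Since $b_1(X)=0$ and $b_2(X)=1$, we have $H^1({\cal O}_X)=H^2({\cal O}_X)=0$. Next,
$$
c(X)=\frac{1+10H+34H^2+52H^3}{1+10H}=1+34H^2-288H^3 .
$$
Since $(1+2H)(1+3H)/(1+6H)=1-H+12H^2-72H^3$, we get
\begin{eqnarray*}
c(Y)&=&(1+H)(1-H+12H^2-72H^3)^3\\
&=&(1+H)(1-3H+39H^2-289H^3)\\
&=&1-2H+36H^2-250H^3 .
\end{eqnarray*}
Thus $w_2$ vanishes on both threefolds, and
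$$
p_1(X)H=-2\cdot34=-68,\qquad p_1(Y)H=4-2\cdot36=-68 .
$$
So $H\mapsto H$ is a matching. The Euler characteristic equals $4-b_3$, which gives
\begin{equation}
b_3(X)=292,\qquad b_3(Y)=254 .
\end{equation}
A connected sum with $S^3\times S^3$ raises $b_3$ by two and preserves the other invariants. The last assertion follows from Proposition 2.2. \hfill$\Box$

The threefold with the larger canonical class has the smaller third Betti number. By (1), curves of degree $19$ will cancel the difference.

{\bf Theorem 3.3:} There are smooth connected curves $C\subset X$ and $D\subset Y$ such that ${\rm Bl}_CX$ and ${\rm Bl}_DY$ are orientation-preservingly diffeomorphic. These projective threefolds are simply connected, with $b_2=2$ and $b_3=674$. Their Kodaira dimensions are $0$ and $3$.

{\bf Proof:} Every point of $X$ has at least two nonzero coordinates. Hence the sections $x_i^2,z$ of $2H$ have no common zero, and neither have the sections $x_i^5,y$ of $5H$. Every point of $Y$ has at least four nonzero coordinates. Hence the sections $x^2,z_i$ of $2H$ have no common zero, and neither have the sections $x^3,y_i$ of $3H$. Since $19=7\cdot2+5=8\cdot2+3$, the system $|19H|$ is free of base points on both threefolds.

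The divisors $\{x_1=0\}\subset X$ and $\{x=0\}\subset Y$ belong to $|H|$. They are smooth connected surfaces, by Lemma 3.1 for the weights $(1,1,2,5)$ and $(2,2,2,3,3,3)$. Let $C$ and $D$ be their intersections with general members of $|19H|$. These curves are smooth by Bertini's theorem, and connected because $H$ is ample.

Both curves have $H$-degree $19$. Their normal bundles are the restrictions of ${\cal O}(H)\oplus{\cal O}(19H)$, which have degree $380$. So Proposition 2.3 gives a matching between the blow-ups. By (1) and (6),
$$
b_3({\rm Bl}_DY)-b_3({\rm Bl}_CX)=254-292+2\cdot19-0=0 .
$$
Explicitly, $g(C)=191$ and $g(D)=210$, and $292+382=254+420=674$. Proposition 2.2 provides the diffeomorphism. The Kodaira dimension is a birational invariant, so the last assertion follows from Theorem 3.2. \hfill$\Box$

By (2) and (3), the common smooth manifold has invariants
$$
H^3=1,\quad H^2E=0,\quad HE^2=-19,\quad E^3=-380,
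$$
$$
p_1H=-125,\quad p_1E=-380,\quad w_2=E .
$$
The two complex structures have $(h^{3,0},h^{2,1})=(1,336)$ and $(4,333)$. Blowing up the same number of points on both sides gives infinitely many further pairs.

{\bf Corollary 3.4:} For every $n\geq3$ there are diffeomorphic simply connected projective $n$-folds of Kodaira dimensions $0$ and $n$.

{\bf Proof:} We combine Theorem 3.3 with the product argument of \cite{Ru,CL}, which by itself covers even $n$. Let $V$ be the surface of Lemma 3.1 with $d=6$, $r=2$ and weights $(1,2,2,3,3)$. Then $K_V=H$, $K_V^2=1$ and $c_2(V)=23$. So its intersection form has signature $(3,18)$.

Let $U_1$ be the blow-up of $V$ at two points, and let $U_0$ be the blow-up of a projective K3 surface at one point. Both are simply connected, with odd intersection form of signature $(3,20)$. They are therefore $h$-cobordant \cite{W2}. By the $h$-cobordism theorem, $U_0\times M$ is diffeomorphic to $U_1\times M$ for every closed simply connected $M$ of positive dimension.

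For $n=2k\geq4$ take $U_0^k$ and $U_1^k$. For $n=2k+3$ take ${\rm Bl}_CX\times U_0^k$ and ${\rm Bl}_DY\times U_1^k$. The Kodaira dimension is additive in products. \hfill$\Box$

\section{Stable diffeomorphism in even dimensions}

Theorem 3.2 gives a Calabi--Yau threefold which is stably diffeomorphic to a threefold with ample canonical bundle. In this section we obtain such pairs in all even dimensions $n\geq4$. They are double covers of the kind of products considered in \cite{CL,RS}.

\subsection{Two surfaces}

Let $T$ be a smooth intersection of two quadrics in ${\bf P}^4$. Let $S$ be a simply connected smooth projective surface with
$$
p_g(S)=0,\qquad K_S^2=4,\qquad K_S\mbox{ ample}.
$$
Simply connected minimal surfaces of general type with these invariants were constructed by Park, Park and Shin \cite{PPS}. R\u{a}sdeaconu and \c{S}uvaina \cite{RS} showed that the canonical bundle can be taken ample.

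{\bf Lemma 4.1:} There is an $h$-cobordism between $S$ and $T$ whose induced isomorphism on cohomology takes $K_S$ to $-K_T$.

{\bf Proof:} Both intersection lattices are unimodular of signature $(1,5)$. So each has an orthogonal basis $e_0,\dots,e_5$ with $e_0^2=1$ and $e_i^2=-1$ for $i>0$. We claim that all characteristic vectors of square $4$ are equivalent under isometries.

After sign changes and permutations, such a vector is $ae_0-\sum b_ie_i$, with odd coefficients $a>0$ and $b_1\geq\dots\geq b_5>0$. If $a<b_1+b_2+b_3$, the reflection in $e_0-e_1-e_2-e_3$ decreases $a$ and keeps it positive. So we may assume that $a\geq b_1+b_2+b_3$. Then
$$
4=a^2-\sum b_i^2\geq 2(b_1b_2+b_1b_3+b_2b_3)-b_4^2-b_5^2\geq4b_3^2 .
$$
This forces all $b_i=1$ and $a=3$, and proves the claim.

Hence some isometry takes $K_S$ to $-K_T$. The surfaces are $h$-cobordant by \cite{W2}. By \cite{W1}, every isometry of the lattice of $T\cong{\bf P}^2\#5\overline{{\bf P}^2}$ comes from a diffeomorphism. Composing with a suitable one proves the lemma. \hfill$\Box$

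The next lemma uses Reider's method \cite{Re}. Its combination with flat connections, for surfaces with $p_g=0$, goes back to Kotschick \cite{Ko}.

{\bf Lemma 4.2:} The system $|2K_S|$ is free of base points.

{\bf Proof:} Write $K=K_S$ and suppose that $p$ is a base point. The Serre construction gives a vector bundle
$$
0\to{\cal O}\to{\cal E}\to K\otimes{\cal I}_p\to0,
$$
with $c_1({\cal E})^2=4=4c_2({\cal E})$. If ${\cal E}$ were slope stable with respect to $K$, it would carry a Hermite--Einstein metric \cite{Do}. By the equality of Chern numbers, this metric would be projectively flat. Since $S$ is simply connected, ${\cal E}nd({\cal E})$ would then be trivial, which contradicts stability.

So ${\cal E}$ has a saturated invertible subsheaf $B$ with $B\cdot K\geq2$. It cannot map into ${\cal O}$. Hence $B=K-G$, where $G$ is an effective divisor through $p$ and $1\leq K\cdot G\leq2$. Moreover
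$$
1=c_2({\cal E})\geq B\cdot G=K\cdot G-G^2 .
$$
The right side is even, so $G^2\geq K\cdot G$. The Hodge index theorem now gives $(K\cdot G)^2\geq4G^2\geq4K\cdot G$, a contradiction. \hfill$\Box$

\subsection{Double covers}

Let $L$ be an ample line bundle on a projective $n$-fold $P$. Let $s$ be a holomorphic section of $L^2$ which is transverse to zero. The associated double cover is
$$
Z=\{w\in L: w^2=s\}.
$$
We recall the Lefschetz theorem for $Z$, with a proof by Bott's Morse-theoretic method.

{\bf Lemma 4.3:} The map $Z\to P$ is $n$-connected. That is, it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.

{\bf Proof:} Give $L$ a Hermitian metric with positive curvature form $\Theta$. On the total space of $L$ put
$$
u=\frac{|w^2-s|^2}{1+|w|^2}.
$$
This function is proper, and $Z=u^{-1}(0)$ is a nondegenerate manifold of minima. At a point outside $Z$, computing in a normal frame gives
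$$
i\partial\bar\partial(-\log u)=\Big(2-\frac{|w|^2}{1+|w|^2}\Big)\Theta+\frac{i\,dw\wedge d\bar w}{(1+|w|^2)^2}>0 .
$$
After a small perturbation of $u$ away from $Z$, the other critical points are therefore nondegenerate of index at least $n+1$. So up to homotopy the total space of $L$ is obtained from $Z$ by attaching cells of dimension at least $n+1$. The total space retracts onto $P$. \hfill$\Box$

We also use the following case of Kreck's stable classification \cite[Theorem 2]{Kr}.

{\bf Proposition 4.4:} Let $\xi$ be a stable real vector bundle on a finite complex $P$, and let $n\geq3$. Let $W$ be a compact bordism between closed $2n$-manifolds $M_0$ and $M_1$. Suppose that the stable normal bundle of $W$ is $g^*\xi$ for a map $g:W\to P$, and that both restrictions $M_i\to P$ are $n$-connected. Then $M_0$ and $M_1$ are stably diffeomorphic.

\subsection{Proof of the stable diffeomorphism}

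{\bf Theorem 4.5:} For every even $n\geq4$ there is a Calabi--Yau $n$-fold which is stably diffeomorphic to a projective $n$-fold with ample canonical bundle.

{\bf Proof:} Write $n=2k$ and put
$$
P_0=T^k,\quad L_0=K_{P_0}^{-1},\qquad P_1=S^k,\quad L_1=K_{P_1}.
$$
Both $L_i$ are ample. The bundle $L_0^2$ is very ample, and $L_1^2$ is globally generated by Lemma 4.2. So general sections $s_i$ of $L_i^2$ define smooth double covers $\pi_i:Z_i\to P_i$. By Lemma 4.3 they are simply connected.

Since $K_{Z_i}=\pi_i^*(K_{P_i}\otimes L_i)$, the bundle $K_{Z_0}$ is trivial and $K_{Z_1}$ is ample. The decomposition $\pi_{0*}{\cal O}_{Z_0}={\cal O}_{P_0}\oplus K_{P_0}$ shows that $H^j({\cal O}_{Z_0})=0$ for $0<j<n$. Thus $Z_0$ is Calabi--Yau.

Apply Lemma 4.1 and the $h$-cobordism theorem to one factor at a time. This gives a diffeomorphism $P_0\to P_1$ which identifies $c_1(L_0)$ with $c_1(L_1)$. We may therefore regard $L_0$ and $L_1$ as one smooth complex line bundle $L$ on one manifold $P$. Extend $s_0$ and $s_1$ to a smooth section $s$ of $L^2$ over $P\times[0,1]$ which is transverse to zero. Then
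$$
W=\{(w,t)\in L\times[0,1]: w^2=s\}
$$
is a compact smooth bordism between $Z_0$ and $Z_1$. Let $g:W\to P$ be the projection. The normal bundle of $W$ in $L\times[0,1]$ is $g^*L^2$. So the stable normal bundle of $W$ is the pull-back of the real virtual bundle $L^2-L-TP$. Lemma 4.3 and Proposition 4.4 complete the proof. \hfill$\Box$

Stabilization cannot be omitted for these examples. Their Euler characteristics are
$$
e(Z_i)=e(P_i)+\int_{P_i}\frac{c(P_i)}{1+2c_1(L_i)}=8^k\Big(1+\int_0^\infty e^{-t}(1\mp t+t^2)^k\,dt\Big),
$$
with the minus sign for $i=0$. So $e(Z_0)<e(Z_1)$. For $n=4$ the values are $1152$ and $2944$.

\end{document}
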